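\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{notation}{Notation}

\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\W}{\mathcal W}
\newcommand{\HH}{\mathcal H}
\newcommand{\OO}{\mathcal O}
\newcommand{\E}{\mathbb E}
\newcommand{\LL}{\mathbb L}
\newcommand{\PP}{\mathbb P}
\newcommand{\St}{\mathrm{St}}
\newcommand{\tch}{\widetilde{\operatorname{ch}}\,}
\newcommand{\ttd}{\widetilde{\operatorname{td}}\,}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title[Hilbert functions of moduli spaces]
{Hilbert functions of moduli spaces of curves\\ and a genus expansion in Laguerre polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

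\begin{abstract}
Weil-Petersson volumes are the leading coefficients of the Hilbert functions
$k\mapsto\dim H^0(\Mbar_{g,n},k\kappa_1)$. Zograf's genus expansion for the
volumes is extended to an exact finite formula for the whole Hilbert function,
orbifold terms included. The Laguerre polynomial $L_{k-1}$ takes the place of
the Bessel function $J_0$. The characters of the symmetric groups on the spaces
of sections are also determined, in every genus and with arbitrary nonnegative
powers of the cotangent lines.
\end{abstract}

\maketitle

In this note we show that Zograf's formula \cite{Z} for the generating function
of the Weil-Petersson volumes is the leading term of an exact formula that counts
sections of line bundles on $\Mbar_{g,n}$. His formula, an instance of the genus
expansion of \cite{IZ}, has been extended to higher $\kappa$-classes \cite{MZ}
and to surfaces with boundary \cite{BZ}, and the large genus behaviour of the
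volumes is by now well understood \cite{LX, W}. All these results concern
intersection numbers of top degree. The count of sections was taken up by Maloney
\cite{M} and Eberhardt \cite{E} in the context of three dimensional gravity.
Eberhardt found a topological recursion for the untwisted part of the
Riemann-Roch formula, and the exact answer in a few cases, such as $\Mbar_{0,4}$,
$\Mbar_{1,1}$ and $\Mbar_2$. Euler characteristics of products of cotangent lines
alone were computed in genus $0$ and $1$ in \cite{L, LQ}, and are studied
equivariantly in \cite{G}. Here we sum the exact counts over $n$ in closed form,
for every genus and every multiple of $\kappa_1$. As in \cite{Z}, the coefficients
of the formula are integrals over finitely many spaces that depend only on $g$.

All moduli spaces are stacks over $\mathbb C$. Let $\E$ be the Hodge bundle on
$\Mbar_{g,n}$, $\lambda=\det\E$, $\LL_j$ the cotangent line at the $j$-th point,
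$\psi_j=c_1(\LL_j)$, and $\Delta$ the divisor of singular curves. The line bundle
\begin{equation}\label{W}
\W=\lambda^{12}\otimes\LL_1\otimes\dots\otimes\LL_n\otimes\OO(-\Delta)
\end{equation}
carries a natural action of $S_n$. By Mumford's formula its first Chern class is
$\kappa_1$, the normalized Weil-Petersson class \cite[Ch.~XIII]{ACG}. Thus,
outside the cases $(g,n)=(1,1),(2,0)$, where the generic curve has an automorphism,
$$N_{g,n}(k):=\chi(\Mbar_{g,n},\W^k)\sim
\frac{\langle\kappa_1^{3g-3+n}\rangle}{(3g-3+n)!}\,k^{3g-3+n},\qquad k\to\infty .$$
All forgetful maps will be denoted by $\pi$.

\begin{notation} Fix an integer $k\geq1$ and put
$\Phi_{g,k}(x)=\sum_n N_{g,n}(k)\,x^n/n!$, omitting the unstable terms.
The Laguerre polynomials are defined by
$$\sum_{j\ge0}L_j(y)z^j=\frac1{1-z}\exp\frac{-zy}{1-z},\qquad L_{-1}=0,$$
and satisfy $L_j'=L_{j-1}'-L_{j-1}$. Let $y(x)$ be the series inverse to
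\begin{equation}\label{xy}
x(y)=\int_0^y e^{-s}L_{k-1}(s)\,ds
=\delta_{k,1}+e^{-y}\bigl(L_{k-2}(y)-L_{k-1}(y)\bigr).
\end{equation}
As in \cite{Z}, let $f_2=y''/y'^3$ and $f_i=f_{i-1}'/y'$, so that
$f_i=-d^ix/dy^i$. For $g\ge2$ and $d_1,\dots,d_m\ge2$ put
$$\langle\tau_{d_1}\dots\tau_{d_m}\rangle_y=\int_{\Mbar_{g,m}}
\pi^*\!\left(e^{y(\ch\E-g)}\td\Mbar_g\right)
\prod_{j=1}^m\psi_j\,(e^{\psi_j}-1)^{d_j-1}.$$
This is a polynomial in $y$ that does not depend on $k$. If
$\sum(d_j-1)=3g-3$, it is Witten's number $\langle\tau_{d_1}\dots\tau_{d_m}\rangle$.
For a multi-index $l=(l_2,\dots,l_{3g-2})$ write $|l|=\sum(i-1)l_i$ and
$\|l\|=\sum l_i$.

A \emph{sector} is a connected component $Z$ of the inertia stack of $\Mbar_g$,
which parametrizes stable curves $C$ with an automorphism $\gamma$. There are
finitely many sectors. We call $Z$ \emph{twisted} if $\gamma\ne1$, and we denote
by $\theta_Z$ the trace of $\gamma$ on $H^0(C,\omega_C)$.
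\end{notation}

\begin{thm}\label{t1} For $g\ge2$ and $k\ge1$,
\begin{equation}\label{gen}
\begin{split}
\Phi_{g,k}={}&e^{(1-g)y}\sum_{|l|\le3g-3}
\langle\tau_2^{l_2}\dots\tau_{3g-2}^{l_{3g-2}}\rangle_y\;
{y'}^{2(g-1)+\|l\|}\prod_{i=2}^{3g-2}\frac{f_i^{l_i}}{l_i!}\\
&+\sum_{Z\ \mathrm{twisted}}e^{(\theta_Z-1)y}\,\frac{Q_{Z,k}(y)}{L_{k-1}(y)^{5g-8}},
\end{split}
\end{equation}
where the $Q_{Z,k}$ are polynomials. The term of $Z$ is given explicitly by
formula (\ref{sector}) below. For $k\ge2$ we have
$N_{g,n}(k)=\dim H^0(\Mbar_{g,n},\W^k)$.
\end{thm}

\begin{rem}
The proof shows that the first line of (\ref{gen}) equals
$\sum_n\frac{x^n}{n!}\int e^{k\kappa_1}\td\Mbar_{g,n}$. Replace $x$ by $x/k$,
multiply by $k^{3-3g}$ and let $k\to\infty$ coefficientwise. The limit is the
generating function of the volumes. On the other hand,
$x(y)=\sum_j\binom{-k}{j}y^{j+1}/(j+1)!$, so
$k\,x(y/k)\to-\sqrt y\,J_0'(2\sqrt y)$. Hence $k\,y(x/k)$, $y'(x/k)$ and
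$k^{1-i}f_i(x/k)$ tend to the functions $y,y',f_i$ of \cite{Z}. Only the terms
with $|l|=3g-3$ survive, and we obtain Theorem~1 of \cite{Z}.
\end{rem}

Theorem \ref{t1} follows from an identity in $K$-theory that also keeps track of
the symmetric groups and of the cotangent lines.

\begin{notation} Let $V_0,V_1,\dots$ be finitely many variable vector spaces.
Let $\Lambda$ be the rational Grothendieck ring of polynomial functors in these
variables, completed with respect to the degree. Thus
$\Lambda=\mathbb Q[[\Psi^rt_d]]$, where $t_d=[V_d]$ and the $\Psi^r$, $r\geq1$,
are the Adams operations. They act on $K$-groups as usual, and on the auxiliary
variables by $\Psi^rq=q^r$, $\Psi^rz=z^r$. Put $\Exp F=\exp\sum_r\Psi^rF/r$,
the class of the symmetric algebra of $F$, and let $\Log$ be the inverse operation.
The words ``polynomial'' and ``rational'' in $q$ are understood degree by degree.
For a rational function $f$ we write $\Res f$ for the sum of the residues of
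$f\,dq/q$ at $0$ and $\infty$, and $[f]_+$ for the polynomial part of $f$ at $\infty$.

For $Y\in\Lambda$ without constant term define
$$\sum_{j\ge0}\mathsf L_j(Y)z^j=\frac1{1-z}\Exp\frac{-zY}{1-z},\qquad
\sum_{j\ge0}c_jz^j=\Exp\frac{-zY}{1-z}.$$
The equation
\begin{equation}\label{string}
\sum_d t_d\,\mathsf L_d(-Y)=\delta_{k,1}-\Exp(-Y)\,c_{k-1}
\end{equation}
determines $Y=\sum t_d+\dots$ by induction on the degree. With this $Y$ put
\begin{equation}\label{Ph}
\begin{split}
P(q)&=\sum_{j=0}^{k-1}c_jq^j-\Exp(Y)\sum_{0\le j<d}t_d\,\mathsf L_j(-Y)\,q^{k+d-1-j},\\
h(q)&=qY+(1-q)\Log P(q).
\end{split}
\end{equation}
Let $\omega$ be the relative dualizing sheaf of the universal curve
$\mathcal C\to\Mbar_{g,m}$, twisted by the $m$ sections. For a polynomial $f(q)$
let $E(f)=[R\pi_*f(\omega)]\in K(\Mbar_{g,m})$, extended linearly over $\Lambda$.
Finally, number $n$ of the points of $\Mbar_{g,m+n}$ by $1,\dots,n$ and put
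$$\mathcal T_n=\W^k\otimes\bigotimes_{j=1}^n\Bigl(\bigoplus_dV_d\otimes\LL_j^d\Bigr),
\qquad \chi_g=\sum_n\chi(\Mbar_{g,n},\mathcal T_n)^{S_n}\in\Lambda .$$
\end{notation}

By Schur-Weyl duality, $\chi_g$ records, for all $(d_1,\dots,d_n)$, the virtual
representation $\chi(\Mbar_{g,n},\W^k\otimes\bigotimes\LL_j^{d_j})$ of the
stabilizer of $(d_1,\dots,d_n)$ in $S_n$.

\begin{thm}\label{t2} Let $k\ge1$.

{\rm(a)} If $2g-2+m>0$, then on $\Mbar_{g,m}$
$$\sum_{n\ge0}[R\pi_*\mathcal T_n]^{S_n}=\W^k\cdot\Exp E(h).$$
In particular, $\chi_g=\chi(\Mbar_g,\W^k\Exp E(h))$ for $g\ge2$.

{\rm(b)} The series $\chi_1$ is obtained from the polynomial
$$\frac{\Exp\bigl((1-q^{-1})h\bigr)-1}{1-q^{-1}}$$
by replacing each $q^j$ with the dimension of the space of modular forms of
weight $j$ for $SL_2(\mathbb Z)$.

{\rm(c)} Up to terms of degree at most $2$,
$$\chi_0=\Res\Bigl[(1-q)\Bigl(1-\sum_{0\le i<d}t_d\,q^{-k-i}\Bigr)\Exp\frac h{1-q}\Bigr].$$

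{\rm(d)} If $k\ge2$ and all $d_j\ge0$, then $\W^k\otimes\bigotimes\LL_j^{d_j}$
has no higher cohomology on $\Mbar_{g,n}$. For $k=1$ this is false in general.
\end{thm}

\begin{rem}
We prove Theorem \ref{t2} by crossing walls between Hassett's moduli spaces
\cite{H}. This method was used for intersection numbers in \cite{AG, BM}, and a
$K$-theoretic wall-crossing formula for quasimaps was proved in \cite{ZZ}. The
equivariant formalism and the function $\Exp(h/(1-q))$ come from Givental's
quantum $K$-theory of a point \cite{G}. The orbifold Riemann-Roch theorem was
applied to $\W^k$ in \cite{E}.
\end{rem}

The first lemma explains where the Laguerre polynomials come from. For a
polynomial $u(q)$ over $\Lambda$ with no term of degree $0$ put
$$J_u=(1-q)\,q^{-k}\Bigl(\Exp\frac{q^ku}{1-q}-1\Bigr),\qquad T=\sum_dt_dq^d .$$

\begin{lemma}\label{l1} The equation $[J_u]_+=T$ has a unique solution $u$,
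and $q^ku$ is the polynomial $h$ of (\ref{Ph}).
\end{lemma}

{\em Proof of Lemma \ref{l1}.} The part of $J_u-u$ of degree $r$ depends only on
the parts of $u$ of degree less than $r$. This gives existence and uniqueness.
For the solution $u$, put
$$Y=u(1),\qquad c(q)=\Exp\frac{-qY}{1-q},\qquad P=\Exp\frac{q^ku-qY}{1-q}.$$
Then $P$ is a polynomial in $q$, and $q^ku=qY+(1-q)\Log P$. Moreover,
$$P=c+q^k\,\frac{c}{1-q}\,J_u .$$
As $J_u$ is regular at $q=0$, the coefficient of $q^j$ in $P$ is $c_j$ for $j<k$.
At infinity we have $J_u=T+O(q^{-1})$, $c=\Exp(Y)+O(q^{-1})$ and
$$\frac c{1-q}=-\Exp(Y)\sum_{j\ge0}\mathsf L_j(-Y)\,q^{-j-1}.$$
Therefore
$$P=\Exp(Y)\Bigl(\delta_{k,1}-\sum_{0\le j\le d}t_d\,\mathsf L_j(-Y)\,q^{k+d-1-j}\Bigr)
+O(q^{k-2}).$$
The coefficient of $q^{k-1}$ has now been computed twice, and the comparison is
equation (\ref{string}). The remaining coefficients give (\ref{Ph}). \qed

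\medskip
We now set up the wall-crossing. Let $(g,m)$ be stable, or equal to $(1,0)$ or
$(0,1)$. Given an integer $r\ge1$ and positive integers
$\mu=(\mu_1,\dots,\mu_n)$, called masses, let $\HH^r_\mu$ be Hassett's stack of
stable curves of genus $g$ with $m$ \emph{heavy} points of weight $1$ and $n$
\emph{light} points of weights $\min(1,\mu_j/r)$. In the case $(1,0)$ we require
$n\ge1$. In the case $(0,1)$ we require $n\ge2$ and $\sum\mu_j>r$. These stacks
are smooth and proper \cite{H}, and $\HH^1_\mu=\Mbar_{g,m+n}$. Two or more light
points may coincide exactly when their total mass is at most $r$. We define $\W$
on $\HH^r_\mu$ by (\ref{W}), using all $m+n$ points.

In the three cases let $\pi$ be the map from $\HH^r_\mu$ to $\Mbar_{g,m}$, to
$\Mbar_{1,1}$ and to a point, respectively. In the case $(1,0)$ it forgets all
points but one. It does not depend on which point is kept, since it is the map to
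$\Mbar_{1,1}=\PP(4,6)$ defined by $\lambda$ and the Eisenstein series of weights
$4$ and $6$.

An \emph{input} $U$ is a family of $\mathbb Z/2$-graded polynomial functors
$U_{\mu,d}$ of degree $\mu$, for $\mu\ge1$ and $d\ge0$, with finitely many nonzero
members for each $\mu$. Its character is $u=\sum[U_{\mu,d}]q^d$, where odd parts
count with a minus sign. Put
$$\Omega^r(U)=\sum_n\Bigl[\bigoplus_{\mu,d}
R\pi_*\Bigl(\HH^r_\mu,\ \W^k\otimes\bigotimes_{j=1}^n\LL_j^{d_j}\Bigr)
\otimes\bigotimes_{j=1}^nU_{\mu_j,d_j}\Bigr]^{S_n},$$
where $S_n$ acts with the Koszul sign rule. In the case $(0,1)$ we also insert a
fixed integer power of the cotangent line $\LL_0$ at the heavy point.

\begin{lemma}\label{l2} For $r\ge2$ there is an input $U'$, concentrated in
mass $r$, whose character is the part of $u-[J_u]_+$ of degree $r$, such that
$$\Omega^{r-1}(U)=\Omega^r(U\oplus U').$$
In the case $(0,1)$ the equality is asserted in degrees greater than $r$.
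\end{lemma}

{\em Proof of Lemma \ref{l2}.} Let $S$ run over the sets of at least two light
points of total mass exactly $r$. Let $\Delta_S\subset\HH^r_\mu$ be the locus
where the points of $S$ coincide. It is the Hassett stack in which $S$ is
replaced by one point of mass $r$, with cotangent line $\LL_S$. Its normal bundle
is $\St_S\otimes\LL_S^{-1}$, where $\St_S=\mathbb C^S/\mathbb C$. Distinct loci
$\Delta_S$ can meet only if the sets $S$ are disjoint, and then they meet
transversally.

The reduction map $\rho:\HH^{r-1}_\mu\to\HH^r_\mu$ contracts the rational tails
of mass $r$, which are irreducible. It is the blow-up of all the $\Delta_S$
(see \cite[Sect.~4]{H} and \cite{BM}). Let $D_S$ be the divisor over $\Delta_S$;
this includes the case $|S|=2$, where the blow-up is an isomorphism. The bundle
$\lambda$ and the cotangent lines at the heavy points are pulled back by $\rho$,
while
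$$\LL_j=\rho^*\LL_j\Bigl(\sum_{S\ni j}D_S\Bigr),\qquad
\Delta=\rho^*\Delta+\sum_SD_S .$$
Hence the bundle $\mathcal A=\W^k\otimes\bigotimes\LL_j^{d_j}$ satisfies
$$\mathcal A=\rho^*\mathcal A\Bigl(\sum_Sa_SD_S\Bigr),\qquad
a_S=k(|S|-1)+\sum_{j\in S}d_j .$$
The restriction of $\mathcal A$ to $\Delta_S$ is the bundle of the same form in
which the new point has exponent $a_S$. The permutations of $S$ act trivially on
it. All these identifications are canonical, and so commute with relabelling.

Filter $\OO(\sum a_SD_S)$ by the total order of the pole. The $D_S$ are smooth
and cross normally. So the associated graded sheaf is the direct sum, over all
families $(e_S)$ with $0\le e_S\le a_S$, of the restrictions of
$\OO(\sum e_SD_S)$ to $\bigcap_{e_S>0}D_S$. This intersection is empty unless the
sets with $e_S>0$ are disjoint. In that case it is obtained from the product of
the bundles of lines $\PP(\St_S\otimes\LL_S^{-1})$ over $\bigcap_{e_S>0}\Delta_S$
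by blowing up the remaining centres. These further blow-ups do not change the
direct image, which is therefore
$$\bigotimes_{e_S>0}H^*\bigl(\PP(\St_S),\OO(-e_S)\bigr)\otimes\LL_S^{-e_S}.$$
Thus every $S$ with $e_S>0$ becomes a point of mass $r$ and exponent
$i=a_S-e_S$, where $0\le i<a_S$. Consider, for $i\in\mathbb Z$, the graded functor
\begin{equation}\label{tail}
\bigoplus_{s\ge2}\Bigl[\bigoplus_{\mu,d}H^*\bigl(\PP(\St_s),\OO(i-a)\bigr)
\otimes\bigotimes_{j=1}^sU_{\mu_j,d_j}\Bigr]^{S_s},\qquad a=k(s-1)+\sum d_j .
\end{equation}
For $i\ge0$ let $U'_{r,i}$ be its part with $\sum\mu_j=r$ and $a>i$.

The stabilizer in $S_n$ of a family of disjoint sets is a product of wreath
products. We may therefore take invariants first inside each $S$, and then under
the permutations of the new points and of the remaining old points. The first
step attaches $U'$ to each new point. Since the K\"unneth isomorphism obeys the
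sign rule, the second step gives $\Omega^r(U\oplus U')$.

It remains to find the character of $U'$. The trace of $\sigma\in S_s$ on
$\chi(\PP(\St_s),\OO(j))$ is $\Res\bigl[q^{-j}/\det(1-q\sigma|\St_s)\bigr]$.
Only the residue at $0$ contributes if $j\ge0$, and only the residue at $\infty$
if $j<0$. If $\sigma$ has cycles of lengths $r_1,r_2,\dots$, then
$$\det(1-q\sigma|\St_s)=\frac{\prod_\iota(1-q^{r_\iota})}{1-q},$$
and the trace of $\sigma$ on $U^{\otimes s}$, weighted by $q^a$, is
$q^{-k}\prod_\iota\Psi^{r_\iota}(q^ku)$. Divide this trace by the determinant,
average over $S_s$ and sum over $s\ge2$. The result is $J_u-u$. Hence the
character of (\ref{tail}) is
\begin{equation}\label{tailchar}
\Res\,[q^{-i}(J_u-u)]=\Res\,[q^{-i}J_u].
\end{equation}
The part with $a>i$ is the residue at $\infty$ on the left hand side, that is,
the coefficient of $q^i$ in the expansion of $u-J_u$ at infinity. \qed

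\medskip
{\em Proof of Theorem \ref{t2}.} Start from the input $U_{1,d}=V_d$ and apply
Lemma \ref{l2} for $r=2,3,\dots$. Each step adds only terms of mass $r$, so we get
a limiting input $U$, whose character satisfies $[J_u]_+=T$. By Lemma \ref{l1},
$q^ku=h$. We compute the terms of a fixed degree $N$.

(a) Take $r\ge N$, so that all light points may coincide. Forgetting them then
contracts only rational components with exactly two nodes or heavy points. Such
contractions preserve $\omega$. Thus the evaluation map
$\mathrm{ev}:\HH^r_\mu\to\mathcal C^n$ to the fibre power of the universal curve
satisfies $\mathrm{ev}_j^*\omega=\LL_j$.

For a heavy point $p$ let $\Delta_p$ be the divisor where $p$ lies on a rational
tail whose other points are light. Then $\LL_p=\pi^*\LL_p(\Delta_p)$ and
$\Delta=\pi^*\Delta+\sum_p\Delta_p$. It follows that
$\W=\pi^*\W\otimes\bigotimes_{j=1}^n\LL_j$.

The map $\mathrm{ev}$ is representable, proper and birational. Locally
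$\mathcal C^n$ is a product of a smooth variety and of normal toric varieties
$z_1w_1=\dots=z_bw_b$. Its singularities are therefore rational, and
$R\,\mathrm{ev}_*\OO=\OO$. By the K\"unneth formula,
$$R\pi_*\Bigl(\W^k\otimes\bigotimes_j\LL_j^{d_j}\Bigr)
=\W^k\otimes\bigotimes_jR\pi_*\omega^{k+d_j}.$$
Taking invariants and summing over $n$, we get $\W^k$ times the graded symmetric
algebra of $\bigoplus R\pi_*\omega^{k+d}\otimes U_{\mu,d}$. Its class is
$\W^k\Exp E(h)$.

(b) Take $(g,m)=(1,0)$ and $r\ge N$. The curves are now smooth or are cycles of
rational curves, so $\LL_j=\lambda$ for all $j$. The discriminant trivializes
$\lambda^{12}(-\Delta)$, whence $\W=\bigotimes\LL_j$.

The stack $\Mbar_{1,n}$ maps birationally, over $\Mbar_{1,1}$, both to
$\HH^r_\mu$ and to $\mathcal C^{n-1}$. Hence $R^i\pi_*\OO$ is $\lambda^{-i}$
tensored with a representation of $S_n$. The fibre of $\pi$ over a smooth
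elliptic curve $C$ is the abelian variety $C^n/C$, so this representation is
$\bigwedge^i\St_n$. By the formula for $\det(1-q^{-1}\sigma|\St_n)$, the sum of
the invariants over $n\ge1$ is the polynomial in (b), evaluated at $q=\lambda$.
Finally, for $j\ge0$ the number $\chi(\PP(4,6),\lambda^j)$ is the dimension of
the space of modular forms of weight $j$.

(c) Take $(g,m)=(0,1)$ and $r=N-1$. The curve is then a projective line with the
heavy point at infinity and $s\geq 2$ light points that do not all coincide. So
$\HH^r_\mu=\PP(\St_s)$, $\LL_0=\OO(1)$, $\LL_j=\OO(-1)$ and $\W=\OO(1-s)$. This is
the situation of (\ref{tail}), and (\ref{tailchar}) gives
\begin{equation}\label{onept}
\Gamma_i:=\sum_{n\ge2}\chi(\Mbar_{0,1+n},\LL_0^i\otimes\mathcal T_n)^{S_n}
=\Res\,[q^{-i}J_u],\qquad i\in\mathbb Z .
\end{equation}
For $n\ge3$ let $\pi$ now forget the heavy point, and let $\sigma_j$ be its
sections. Then $\W=\pi^*\W\otimes\LL_0$, $\LL_j=\pi^*\LL_j(\sigma_j)$, and
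$$\Bigl[R\pi_*\OO\Bigl(\sum d_j\sigma_j\Bigr)\Bigr]=1+\sum_j\sum_{e=1}^{d_j}\LL_j^{-e},$$
all equivariantly. Thus $\Gamma_{-k}=\chi_0+\sum_{0\le i<d}t_d\Gamma_i$ in degrees
at least $3$. Since $\Res$ vanishes on Laurent polynomials, this proves (c).

(d) The canonical class of $\Mbar_{g,n}$ is $13\lambda_1+\sum\psi_j-2\Delta$, the
class $\kappa_1$ is ample, and the $\psi_j$ are nef \cite[Chs.~XIII, XIV]{ACG}.
Let $\mathcal R\to\Mbar_{g,n}$ be the orbifold obtained by extracting a twelfth
root of the equation of each local branch of $\Delta$. It has the same coarse
space, and pulling a line bundle back to $\mathcal R$ does not change its
cohomology. We have
$$K_{\mathcal R}=K_{\Mbar_{g,n}}+\tfrac{11}{12}\Delta
=\tfrac{13}{12}\kappa_1-\tfrac1{12}\sum\psi_j .$$
For $k\ge2$ our bundle is therefore $K_{\mathcal R}$ tensored with a line bundle of
ample class $(k-\frac{13}{12})\kappa_1+\sum(d_j+\frac1{12})\psi_j$. Such a bundle
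has no higher cohomology, by Kodaira's vanishing theorem for orbifolds \cite{B}.

Now let $k=1$, $T=t_0$ and $\dim V_0=1$. Then $Y=t_0$, $P=1$ and
$E(h)=t_0(\E-1)$. By (a),
$$\chi(\Mbar_{2,n},\W)^{S_n}
=\chi\bigl(\Mbar_2,\W\otimes(\Sym^n\E-\Sym^{n-1}\E)\bigr).$$
Let $n$ be odd. The hyperelliptic involution acts by $-1$ on the first term, which
thus has no cohomology. For the second term apply the orbifold Riemann-Roch
formula, recalled below, on the fourfold $\operatorname{Proj}\Sym\E$. Its
hyperplane class $\eta$ satisfies $\eta^4=0$, the class $\eta^3$ pushes forward to
$\lambda_2$, and its canonical class $K$ satisfies $\kappa_1-K/2=5\lambda_1+\eta$.
The identity and the hyperelliptic involution contribute equally, and all other
fixed loci have dimension at most $2$. Hence
$$\chi(\Mbar_{2,n},\W)^{S_n}=-\frac53\,n^3\int_{\Mbar_2}\lambda_1\lambda_2+O(n^2)
=-\frac{n^3}{3456}+O(n^2).$$
This is negative for large odd $n$, so some higher cohomology group is nonzero. \qed

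\medskip
To deduce Theorem \ref{t1} we use the Riemann-Roch theorem of Kawasaki and To\"en
\cite{K, T}. Consider, on a component of an inertia stack, a line bundle with
Chern class $b$ on which the automorphism acts by $\zeta$. Put $\tch=\zeta e^b$.
Put $\ttd=b/(e^b-1)$ if $\zeta=1$, and $\ttd=1/(1-\zeta e^b)$ otherwise. Extend
$\tch$ additively and $\ttd$ multiplicatively. For a representable map
$\pi:\mathcal Y\to\mathcal X$ of smooth proper Deligne-Mumford stacks with
projective coarse spaces, the theorem reads
$$\chi(\mathcal X,F)=\int_{I\mathcal X}\tch F\cdot\ttd\Omega_{\mathcal X},\qquad
\tch R\pi_*F=(I\pi)_*\bigl(\tch F\cdot\ttd\Omega_\pi\bigr).$$
Here $I$ denotes inertia and $\Omega_\pi=\Omega_{\mathcal Y}-\pi^*\Omega_{\mathcal X}$.

We apply it to the universal curve over $\Mbar_g$. The part of $I\mathcal C$ over
a sector $Z$ is the fixed locus of $\gamma$. At a fixed node there are coordinates
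$z,w$ such that $zw$ is the smoothing parameter and $\gamma$ acts by
$(z,w)\mapsto(\xi z,\xi'w)$ or by $(z,w)\mapsto(w,\xi z)$. Consequently the fixed
locus is the disjoint union of four open and closed parts.
\begin{enumerate}
\item[(i)] The components of the curves that are fixed pointwise. Marked by the
nodes that join them to the other components, they form a family $\alpha:A\to Z$
of possibly disconnected stable pointed curves.
\item[(ii)] The isolated smooth fixed points, together with the nodes where
$\gamma(z,w)=(w,z)$. They form a finite flat cover $\beta:B\to Z$, simply
ramified along the divisor $\Sigma$ of these nodes.
\item[(iii)] The nodes where $\gamma(z,w)=(w,\xi z)$ with $\xi\ne1$. They form an
\'etale cover of $Z$, of degree $\nu$, say.
\item[(iv)] The nodes where $\gamma(z,w)=(\xi z,\xi'w)$ with $\xi,\xi'\ne1$.
\end{enumerate}
Put $\psi=c_1(\omega)$, and let $\zeta$ be the eigenvalue of $\gamma$ on $\omega$.

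\begin{lemma}\label{l3} For every polynomial $f$ we have on $Z$
$$\tch E\bigl((1-q)f\bigr)=-\alpha_*\bigl(\psi f(e^\psi)\bigr)
+\beta_*f(\zeta e^\psi)+2\nu f(-1).$$
\end{lemma}

{\em Proof of Lemma \ref{l3}.} We must push forward
$(1-\zeta e^\psi)f(\zeta e^\psi)\,\ttd\Omega_\pi$. Away from the nodes
$\Omega_\pi=\omega$. On the locus of nodes $\omega^2$ is trivial, so $\psi$
annihilates every class supported there.

On (i) and (iv) we have $\zeta=1$, and the factor $1-e^\psi$ is a multiple of
$\psi$. So (iv) contributes nothing. On (i) we may replace $\ttd\Omega_\pi$ by
$\psi/(e^\psi-1)$, which gives the first term.

On a component of $B$ that does not meet $\Sigma$ we have
$\ttd\Omega_\pi=1/(1-\zeta e^\psi)$. On the other components $\zeta=-1$. There the
invariant part of $\Omega_\pi$ is $\Omega_{B/Z}=\OO(-\Sigma)-\OO(-2\Sigma)$. The
moving part is the line bundle spanned near $\Sigma$ by $dz-dw$. The image of this
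generator in $\omega|_B$ is $2z\cdot dz/z$, so the line bundle is
$\omega(-\Sigma)$. Since $\psi\Sigma=0$,
$$\ttd\Omega_\pi=\frac{1+e^{-\Sigma}}2\cdot\frac1{1+e^{\psi-\Sigma}}=\frac1{1+e^\psi}.$$
This gives the second term.

On (iii) we have $\zeta=-1$ and $\psi=0$. After an \'etale double cover, $\gamma$
identifies the cotangent lines of the two branches; let $b$ be their Chern class.
Then $\Omega_\pi=\langle dz,dw\rangle-\langle d(zw)\rangle$, and
$$\ttd\Omega_\pi=\frac{1-\xi e^{2b}}{(1-\sqrt\xi\,e^b)(1+\sqrt\xi\,e^b)}=1 .$$
This gives the third term. \qed

\medskip
{\em Proof of Theorem \ref{t1}.} Take $T=t_0$ and specialize $t_0\mapsto x$,
$\Psi^rt_0\mapsto0$ for $r\ge2$. Then $\chi_g$ becomes $\Phi_{g,k}$, and
$\Exp$, $\Log$, $\mathsf L_j$ become $\exp$, $\log$, $L_j$. Equation
(\ref{string}) becomes (\ref{xy}), so $Y$ becomes $y(x)$ and
$$P(q)=\sum_{j=0}^{k-1}\bigl(L_j(y)-L_{j-1}(y)\bigr)q^j,\qquad P(1)=L_{k-1}(y).$$
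We have $E(q)=\E-1$. By Theorem \ref{t2}(a) and Lemma \ref{l3}, $\Phi_{g,k}$ is
the sum over all sectors of
\begin{equation}\label{sector}
\begin{split}
\Phi_Z=P(-1)^{2\nu}\int_Z&\ \ttd\Omega_{\Mbar_g}\cdot(\tch\W)^k\,e^{y(\tch\E-1)}\\
&\times\exp\Bigl(\beta_*\log P(\zeta e^\psi)-\alpha_*\bigl(\psi\log P(e^\psi)\bigr)\Bigr).
\end{split}
\end{equation}

Consider first the untwisted sector, where $A=\mathcal C$, $B=\emptyset$ and
$\nu=0$. From $L_j'=L_{j-1}'-L_{j-1}$ we get
$\partial_yP=-q\sum_{j\le k-2}L_jq^j$, and hence
$qP+(1-q)\partial_yP=q^kL_{k-1}$. Equivalently,
\begin{equation}\label{ode}
\bigl(1-(q-1)\partial_y\bigr)(e^{-y}P)=q^k\,\frac{dx}{dy}.
\end{equation}
Invert the operator on the left as a power series in $q-1$. This gives
$$P(e^\psi)=\frac{e^{y+k\psi}}{y'}\bigl(1-F(\psi)\bigr),\qquad
F(\psi)=y'\sum_{i\ge2}f_i\,(e^\psi-1)^{i-1}.$$
Since $\pi_*\psi=2g-2$ and $\pi_*\psi^2=\kappa_1$, the second line of
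(\ref{sector}) equals
$$e^{(2-2g)y}\,{y'}^{2g-2}\,e^{-k\kappa_1}
\exp\bigl(-\pi_*(\psi\log(1-F(\psi)))\bigr).$$
The factor $e^{-k\kappa_1}$ cancels $\ch\W^k$. Recall from \cite{AC, KMZ} that the
direct image of $\psi_1^{a_1+1}\dots\psi_m^{a_m+1}$ on $\Mbar_g$ is
$\sum_{\sigma\in S_m}\prod_c\kappa_{a(c)}$. Here $c$ runs over the cycles of
$\sigma$ and $a(c)=\sum_{j\in c}a_j$. By the exponential formula,
$$\exp\bigl(-\pi_*(\psi\log(1-F(\psi)))\bigr)
=\sum_{m\ge0}\frac1{m!}\,\pi_*\prod_{j=1}^m\psi_jF(\psi_j).$$
Expanding the product, we obtain the first line of (\ref{gen}). The terms with
$|l|>3g-3$ vanish for reasons of dimension.

Now let $Z$ be twisted. The factor $e^{y(\tch\E-1)}$ is $e^{(\theta_Z-1)y}$ times
a polynomial in $y$. After a proper generically finite base change, which is
injective on the cohomology of $Z$, the cycle of $B$ becomes a sum of sections
$s_i$. The class $\exp\beta_*\log P(\zeta e^\psi)$ then becomes
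$\prod s_i^*P(\zeta e^\psi)$, so it is polynomial in $y$ as well. The remaining
factor is
$$L_{k-1}(y)^{-\alpha_*\psi}\,
\exp\Bigl(-\sum_{j\ge1}\frac{p_j(y)}{L_{k-1}(y)^j}\;\alpha_*\psi^{j+1}\Bigr)$$
for certain polynomials $p_j$. If $A$ is empty, it equals $1$.

Otherwise let $(g_v,n_v)$ be the types of the connected components of a fibre of
$\alpha$. Then $\alpha_*\psi=\sum(2g_v-2+n_v)$. On a finite \'etale cover of $Z$
the classes $\alpha_*\psi^{j+1}$ are pulled back from $\prod\Mbar_{g_v,n_v}$. So
the power of $L_{k-1}$ in the denominator is at most
$$\sum_v(2g_v-2+n_v)+\sum_v(3g_v-3+n_v)=\frac52\,\alpha_*\psi-\frac12\sum_vn_v .$$
As $\gamma\ne1$, the fibre of $\alpha$ is a proper subcurve. Hence
$\alpha_*\psi\le2g-3$ and $\sum n_v\ge1$, and the power is at most $5g-8$. This
proves (\ref{gen}). The last assertion follows from Theorem \ref{t2}(d). \qed

\begin{rem}
The proof also applies with cotangent lines. Keep the $t_d$ with $d\ge1$ as
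parameters, and subtract $\sum_{d\ge1}t_dL_d(-y)$ from the function $x(y)$ in
(\ref{xy}). Then (\ref{sector}) holds with $P$ taken from (\ref{Ph}). So does
(\ref{ode}), because $1-(q-1)\partial_y$ sends $\sum_{j<d}L_j(-y)q^{d-1-j}$ to
$\frac d{dy}L_d(-y)$. The untwisted term is therefore again the first line of
(\ref{gen}). This is the counterpart at finite $k$ of the genus expansion for
surfaces with boundary \cite{BZ}.
\end{rem}

\begin{rem}
For $(g,m)=(0,3)$ we have $E(q^j)=j+1$, and Theorem \ref{t2}(a) gives
$\Phi_{0,k}'''=e^yy'$. For $k=1$ we recover $N_{0,n}(1)=(n-2)!$, as in \cite{KT}.
For $k=2$ we have $x=ye^{-y}$, so
$$\dim H^0(\Mbar_{0,n},\W^2)=(n-1)^{n-3}.$$
The agreement with Cayley's formula holds for characters too. For $k=2$ and
$T=t_0$, equation (\ref{string}) reads $Y=t_0\Exp Y$, so $Y$ is the cycle index of
rooted trees. Formula (\ref{onept}) gives $t_0+\Gamma_0=-c_2=Y+\Sym^2Y-Y^2$, which
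is Otter's expression for unrooted trees. Hence $H^0(\Mbar_{0,n+1},\W^2)$,
restricted to $S_n$, is the permutation representation on the trees with $n$
labelled vertices.
\end{rem}

\begin{rem}
The large $n$ law for the volumes \cite{Z, MZ} holds for every $k\ge2$, with the
same exponent. Let $y_*$ be the smallest zero of $L_{k-1}$ and $x_*=x(y_*)$. Then
for $g\ge2$
$$\frac{N_{g,n}(k)}{n!}\sim
\frac{\langle\tau_2^{3g-3}\rangle}{(3g-3)!\;\Gamma\bigl(\frac52(g-1)\bigr)}
\left(\frac{e^{-y_*}}{4x_*^2}\sqrt{\frac{k-1}{2y_*}}\right)^{g-1}
x_*^{-n}\,n^{\frac52(g-1)-1}.$$
Indeed, $x=-ye^{-y}L_{k-1}'(y)/(k-1)$, and the zeros of $L_{k-1}'$ are real and
larger than $y_*$. So $y/x$ is a series in $y$ with positive coefficients that
converges beyond $y_*$. By singular inversion \cite[Theorem VI.6]{FS}, the only
singularity of $y(x)$ in the disc $|x|\le x_*$ is a square root at $x_*$, and
$|y|<y_*$ elsewhere in this disc. Near $x_*$ we have $f_2\to(k-1)x_*/y_*$ and
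$y'\sim(2f_2\cdot(x_*-x))^{-1/2}$. In (\ref{gen}) the term with $l_2=3g-3$ has a
pole of order $5g-5$ at $y_*$, and all other terms have poles of smaller order.
The formula follows by the transfer theorem \cite[Ch.~VI]{FS}.
\end{rem}

\end{document}
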